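\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathrm M}
\newcommand{\be}{\mathbf e}
\newcommand{\bS}{\mathbf S}
\newcommand{\kk}{\mathbbm k}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
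\newcommand{\cO}{\mathcal O}
\newcommand{\sU}{\mathscr U}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\indeg}{\operatorname{ind}}

\title{Vanishing theorems and syzygies for wonderful varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eur, Fink, and Larson proved that nef line bundles on the permutohedral variety have no higher cohomology on any wonderful variety. We extend this to a bound on the cohomology of every line bundle, and to a vanishing theorem for tensor products of kernel bundles. We deduce that every ample line bundle on the permutohedral variety embeds every wonderful variety with a Koszul coordinate ring, and that the embedding has property $N_p$ once all edges of the polytope have length at least $p$. This holds in every dimension, in every characteristic, and for every building set. It also gives new constraints on the $h^*$ vectors of arbitrary matroids. The main tool is a linear resolution of each nef line bundle by the line bundles of simplices.
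\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and an integer $n\ge1$, and write $[n]=\{1,\dots,n\}$. Let $X=X_{[n]}$ be the permutohedral variety, obtained from $\PP(\kk^n)$ by blowing up the coordinate subspaces in order of increasing dimension. It has a boundary divisor $D_F$, lying over $\{x_i=0\text{ for }i\in F\}$, for each nonempty proper subset $F$ of $[n]$. Throughout, $L\subseteq\kk^n$ is a linear subspace contained in no coordinate hyperplane. Its \emph{wonderful variety} $W_L$ is the strict transform of $\PP L$ in $X$ \cite{dCP95}.

A \emph{generalized permutohedron} is a lattice polytope $P\subset\RR^n$ whose edges are parallel to vectors $\be_i-\be_j$. It defines a nef line bundle $\cL_P$ on $X$, and all nef line bundles arise in this way. We write $\cL_S$ for the line bundle of the simplex $\Delta_S=\operatorname{conv}\{\be_i:i\in S\}$. The main theorem of Eur, Fink, and Larson \cite[Theorem A]{EFL} says that
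\[
H^i(W_L,\cL_P)=0\ \text{ for }i>0,\qquad H^0(X,\cL_P)\to H^0(W_L,\cL_P)\ \text{ is surjective},
\]
and that $\cL_P^{-1}$ has cohomology on $W_L$ in at most one degree. They conclude that the section ring
\[
R(W_L,P)=\bigoplus_{a\ge0}H^0(W_L,\cL_P^{\otimes a})
\]
is Cohen--Macaulay and generated in degree $1$. We strengthen the two displayed statements, far enough to control the relations and higher syzygies of this ring.

\smallskip
Our first result removes the nefness hypothesis. A \emph{set function} is a map $y\colon2^{[n]}\to\ZZ$ with $y(\emptyset)=0$. It defines a line bundle
\[
\cO(y)=\cL_{[n]}^{\otimes y([n])}\Big(-\sum_{\emptyset\subsetneq F\subsetneq[n]}y(F)D_F\Big).
\]
Adding the function $F\mapsto|F|$ to $y$ does not change the isomorphism class of $\cO(y)$. Hence every line bundle on $X$, and so every line bundle on $W_L$, has the form $\cO(-g)$ with $g$ nondecreasing.

\begin{maintheorem}\label{thm:A}
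Let $P$ be a generalized permutohedron, and let $g$ be a nondecreasing set function with $g([n])=t$. Then
\[
H^i(W_L,\cL_P\otimes\cO(-g))=0\quad\text{for all }i\ge\max(t,1).
\]
\end{maintheorem}

The case $t=0$ is the vanishing statement of \cite{EFL} displayed above. The case $t=1$ says that $\cL_P\otimes\cL_{[n]}^{-1}(\sum_{F\in U}D_F)$ has no higher cohomology for any upward closed family $U$ of nonempty proper subsets. These line bundles need not be nef.

\smallskip
We state the remaining results for all wonderful models at once. A \emph{building set} $\cB$ is a family of nonempty subsets of $[n]$ that contains the singletons, and contains $S\cup T$ whenever $S,T\in\cB$ intersect. Its \emph{nestohedron} is $\Pi_\cB=\sum_{S\in\cB}\Delta_S$, with toric variety $X_\cB$ \cite{Pos09}. A \emph{deformation} of $\Pi_\cB$ is a generalized permutohedron whose normal fan coarsens that of $\Pi_\cB$. For the \emph{maximal} building set, consisting of all nonempty subsets, we have $X_\cB=X$ and every generalized permutohedron is a deformation.

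Let $V\subseteq X$ be a closed subscheme and let $e\ge0$. We call a deformation $A$ of $\Pi_\cB$ \emph{$e$-thick on $V$} if, for all $S_1,\dots,S_e\in\cB$, there is a deformation $Q$ with
\[
(\cL_A\otimes\cL_{S_1}^{-1}\otimes\dots\otimes\cL_{S_e}^{-1})|_V\simeq\cL_Q|_V.
\]
This holds on every $V$ if $A$ has the same normal fan as $\Pi_\cB$ and all edges of $A$ have lattice length at least $e$ (Lemma~\ref{lem:thick}). The \emph{kernel bundle} of $P$ is
\[
\cK_P=\ker\big(H^0(X,\cL_P)\otimes\cO_X\to\cL_P\big).
\]
Recall that a standard graded algebra $R$ is \emph{Koszul} if $\kk$ has a linear free resolution over $R$. Set $K_{p,q}(R)=\operatorname{Tor}_p^{\operatorname{Sym}R_1}(R,\kk)_{p+q}$. The algebra has \emph{property $N_e$} if $K_{p,q}(R)=0$ for $p\le e$ and $q\ge2$. Thus $N_1$ says that $R$ is defined by quadrics, $N_2$ says in addition that their syzygies are linear, and so on.

\begin{maintheorem}\label{thm:B}
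Let $A$ be a deformation of $\Pi_\cB$ that is $e$-thick on $W_L$.
\begin{enumerate}[label=(\arabic*)]
\item\label{B1} For any deformations $P_1,\dots,P_m$ of $\Pi_\cB$, we have
\[
H^i(W_L,\cK_{P_1}\otimes\dots\otimes\cK_{P_m}\otimes\cL_A)=0\quad\text{for all }i\ge\max(m-e,1).
\]
\item\label{B2} We have $K_{p,q}(R(W_L,A))=0$ whenever $q\ge2$ and $p\le(q-1)e$. In particular, $R(W_L,A)$ has property $N_e$.
\item\label{B3} If $e\ge1$, then $R(W_L,A)$ is Koszul.
\end{enumerate}
\end{maintheorem}

The surjectivity statement of \cite{EFL} is the case of \ref{B1} in which $m=1$ and $A$ is a point. In Section~\ref{sec:examples} we show that the range in Theorem~\ref{thm:A} is sharp for every $t$. So is the bound $m\le e+1$ under which \ref{B1} gives the vanishing of all higher cohomology.

\begin{corollary}\label{cor:main}
Let $A=A_1+\dots+A_k$, where each $A_l$ is a generalized permutohedron with the normal fan of some nestohedron and with all edges of lattice length at least $p\ge1$. Then $R(W_L,A)$ is Koszul and has property $N_p$. If $k=1$, it is the quotient of the toric ring $R(X,A)$ by an ideal generated in degree $1$.
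\end{corollary}

The hypothesis involves neither $L$ nor its dimension. Here are three special cases.
\begin{itemize}
\item If $\cL$ is any ample line bundle on $X$, then $\cL$ embeds $W_L$ as a linear section of $X$ with Koszul coordinate ring, and $\cL^{\otimes p}|_{W_L}$ has property $N_p$.
\item Let $\mathcal G$ be a building set in the lattice of flats of $L$. The subsets whose closure lies in $\mathcal G$ form a building set $\cB$, and the image of $W_L$ in $X_\cB$ is the wonderful model $W_{L,\mathcal G}$ \cite[Section 5.2]{EFL}. The same conclusions hold on $W_{L,\mathcal G}$ for every ample line bundle on $X_\cB$. This includes the moduli spaces of stable pointed rational curves.
\item The stellahedron is a nestohedron, so the same conclusions hold for augmented wonderful varieties and all ample line bundles on the stellahedral variety.
\end{itemize}

Our proofs also apply to the tropical initial degenerations of \cite{EFL}, which exist for all matroids. For a loopless matroid $\M$ on $[n]$, let $\chi(\M,-)$ be the Euler characteristic of \cite{LLPP24}. Following \cite{EL}, write
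\[
\sum_{a\ge0}\chi(\M,\cL_A^{\otimes a})z^a=\frac{h^*(\M,A;z)}{(1-z)^{d+1}},
\]
where $d$ is the degree of the polynomial $a\mapsto\chi(\M,\cL_A^{\otimes a})$. By \cite[Theorem B]{EFL}, the coefficients of $h^*$ form a Macaulay vector.

\begin{maintheorem}\label{thm:C}
Let $\M$ be any loopless matroid on $[n]$, and let $A$ be as in Corollary~\ref{cor:main}. Then $h^*(\M,A;z)$ is the Hilbert series of an Artinian Koszul algebra. In particular, the power series $1/h^*(\M,A;-z)$ has nonnegative coefficients.
\end{maintheorem}

In rank $3$, for instance, this improves Macaulay's bound $h_2^*\le\binom{h_1^*+1}{2}$ to $h_2^*\le(h_1^*)^2/4$.

\medskip
We outline the argument. A general section of $\cL_S$ cuts $W_L$ in a smaller wonderful variety, so products of the $\cL_S^{-1}$ can be handled by induction on the dimension. However, the $\cL_S$ generate only a simplicial subcone of the nef cone of $X$. To reach the rest, we show that every $\cL_P$ is built by extensions from the complexes
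\[
\cL_{S_1}^{-1}\otimes\dots\otimes\cL_{S_t}^{-1}[t],
\]
and that one can take all $S_l\in\cB$ when $P$ is a deformation of $\Pi_\cB$ (Theorem~\ref{thm:resolution}). We prove this by removing coordinate slices from $P$ one at a time. The result plays the role of a linear resolution. It allows Castelnuovo--Mumford arguments to be run on the whole nef cone.

\subsection*{Organization}
Section~\ref{sec:resolution} constructs the resolution. Section~\ref{sec:vanishing} proves Theorem~\ref{thm:A} and Theorem~\ref{thm:B}\ref{B1}. Section~\ref{sec:syzygies} contains the applications to syzygies and $h^*$ vectors. Section~\ref{sec:discussion} discusses sharpness and what remains open.

\subsection*{Previous work}
Crowley and Larson \cite{CL26} proved vanishing for certain line bundles on augmented wonderful varieties twisted by the boundary divisors of an order filter, in the spirit of the case $t=1$ of Theorem~\ref{thm:A}. Vanishing for tautological bundles, a different extension of \cite{EFL}, is studied in \cite{Liu25,Wang26}.

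Green \cite{Gre84} proved that the $p$th Veronese embedding has property $N_p$, which is the case $A=p\Delta_{[n]}$ of Corollary~\ref{cor:main}. The general bounds for smooth varieties \cite{EinLaz} and for toric varieties \cite{HSS06} grow with the dimension. Hering, Schenck, and Smith \cite{HSS06} and Hering \cite{Her10} deduced $N_p$ and the Koszul property from multigraded regularity \cite{MS04}, and Section~\ref{sec:syzygies} follows their method. Their criteria apply within the semigroup generated by the line bundles used to define regularity, which here means to Minkowski sums of simplices. For that case see also \cite{Con07}. Theorem~\ref{thm:resolution} is the new ingredient that removes this restriction.

For the toric variety of a permutohedron, quadratic generation appears in \cite{CS22}, and the standard permutohedron has a quadratic Gr\"obner basis by \cite{QT26}. Keel and Tevelev \cite{KT09} proved that the log canonical ring of $\overline M_{0,n}$ is Koszul; we do not recover their result.

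\section{Linear resolutions of nef line bundles}\label{sec:resolution}

We begin with some standard facts on $X$; see \cite{CLS11,Pos09}. For $u\in\RR^n$, write $u(F)=\sum_{i\in F}u_i$. The affine toric charts of $X$ are indexed by maximal chains of subsets of $[n]$. On such a chart, the sections of $\cO(y)$ are spanned by the Laurent monomials $x^u$ with $u([n])=y([n])$ and $u(F)\ge y(F)$ for all $F$ in the chain. Two divisors $D_F$ and $D_G$ meet only if $F$ and $G$ are comparable.

Set $\partial_jy(F)=y(F\cup j)-y(F\setminus j)$. A set function is \emph{supermodular} if each $\partial_jy$ is nondecreasing. The formulas
\[
y_P(F)=\min_{u\in P}u(F),\qquad P=\{u:u([n])=y_P([n]),\ u(F)\ge y_P(F)\text{ for all }F\}
\]
give a bijection between generalized permutohedra and supermodular set functions, and $\cL_P=\cO(y_P)$. The minimum and maximum of $u_j$ on $P$ are $\partial_jy_P(\emptyset)$ and $\partial_jy_P([n])$. The function $\delta_S=y_{\Delta_S}$ takes the value $1$ on the sets containing $S$, and $0$ elsewhere. The line bundle $\cL_S$ is trivial if $S$ is a singleton.

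\begin{lemma}\label{lem:taylor}
Let $g$ be a nondecreasing set function with $g([n])=1$, and let $S_1,\dots,S_k$ be the minimal sets on which $g=1$. For $J\subseteq[k]$, put $S_J=\bigcup_{l\in J}S_l$. There is an exact sequence
\[
0\to\cL_{S_{[k]}}^{-1}\to\dots\to\bigoplus_{|J|=2}\cL_{S_J}^{-1}\to\bigoplus_{|J|=1}\cL_{S_J}^{-1}\to\cO(-g)\to0.
\]
\end{lemma}

\begin{proof}
This is a Taylor complex. Its maps are the inclusions of sheaves of Laurent polynomials, with simplicial signs. Fix a chart and a monomial $x^u$ with $u([n])=-1$. The monomial occurs in no term unless $u(F)\ge-1$ along the chain, so assume this. Let $F$ be the smallest member of the chain with $u(F)=-1$. Then $x^u$ is a section of $\cO(-\delta_S)$ exactly when $S\subseteq F$, and of $\cO(-g)$ exactly when $g(F)=1$. So the $x^u$-part of the complex is zero if $g(F)=0$. Otherwise it is the augmented chain complex of the nonempty simplex on $\{l:S_l\subseteq F\}$, which is exact.
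\end{proof}

Fix a building set $\cB$. The \emph{components} of a set $F$ are the maximal members of $\cB$ contained in $F$. They partition $F$. Call a set function $y$ \emph{additive} if $y(F)$ is always the sum of the values of $y$ on the components of $F$. In that case
\begin{equation}\label{eq:component}
\partial_jy(F)=\partial_jy(G)\quad\text{if $j\in F$ and $G$ is the component of $F$ containing $j$.}
\end{equation}

\begin{lemma}\label{lem:thick}
A generalized permutohedron $P$ is a deformation of $\Pi_\cB$ if and only if $y_P$ is additive. If $A$ has the same normal fan as $\Pi_\cB$ and all its edges have lattice length at least $e$, then $A$ is $e$-thick on $X$.
\end{lemma}

\begin{proof}
Two adjacent maximal chains differ by replacing $F\setminus a$ with $F\setminus b$, for distinct $a,b\in F$. The corresponding vertices of $P$ coincide or span an edge, and their lattice distance is $\partial_a\partial_by_P(F)$. Now $\partial_a\partial_b\delta_S(F)$ is $1$ if $\{a,b\}\subseteq S\subseteq F$, and $0$ otherwise. So $P$ is a deformation if and only if $\partial_a\partial_by_P(F)=0$ whenever $a$ and $b$ lie in different components of $F$.

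Additivity implies this condition by \eqref{eq:component}. Conversely, let $G$ be a component of $F$. The quantity $y_P(F)-y_P(G)-y_P(F\setminus G)$ is a telescoping sum of terms $\partial_a\partial_by_P(F')$ with $a\in G$, $b\notin G$, and $\{a,b\}\subseteq F'\subseteq F$. These vanish under the condition, and additivity follows by induction on the number of components.

Finally, let $S_1,\dots,S_e\in\cB$ and $y=y_A-\sum_l\delta_{S_l}$. Then $\partial_a\partial_by(F)$ is zero if $a$ and $b$ lie in different components of $F$, and it is at least $e-e=0$ otherwise. So $y$ is the function of a deformation.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $P$ be a generalized permutohedron, let $y=y_P$, and let $j\in[n]$ and $c\in\ZZ$.
\begin{enumerate}[label=(\arabic*)]
\item\label{s1} If $P^+=P\cap\{u_j\ge c+1\}$ is nonempty, it is a generalized permutohedron, with
\[
y_{P^+}(F)=\begin{cases}y(F)+\max(0,\,c+1-\partial_jy(F))&\text{if }j\in F,\\ y(F)&\text{if }j\notin F.\end{cases}
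\]
If $P$ is a deformation of $\Pi_\cB$, then so is $P^+$.
\item\label{s2} If $c$ is the minimum of $u_j$ on $P$, the face $P^0=P\cap\{u_j=c\}$ has
\[
y_{P^0}(F)=\begin{cases}y(F)&\text{if }j\in F,\\ y(F)+\partial_jy(F)-c&\text{if }j\notin F.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y'$ be the right-hand side in \ref{s1}. Then $y'(F)$ is the maximum of $y(T)+(c+1)|F\setminus T|$ over $F\setminus j\subseteq T\subseteq F$. If $T_1,T_2$ attain the maxima for $F_1,F_2$, then $T_1\cup T_2$ and $T_1\cap T_2$ are admissible for $F_1\cup F_2$ and $F_1\cap F_2$. This shows that $y'$ is supermodular. Since $P^+\ne\emptyset$, we have $y'([n])=y([n])$. The inequalities $u(F)\ge y'(F)$ hold on $P^+$, and they imply $u(F)\ge y(F)$ and $u_j\ge c+1$. Hence $y'=y_{P^+}$.

If $y$ is additive, then by \eqref{eq:component} the difference $y'(F)-y(F)$ depends only on the component of $F$ containing $j$, and it vanishes when there is none. So $y'$ is additive.

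For \ref{s2}, the inequality $\ge$ is clear. Equality holds because, for any chain of subsets, some vertex of $P$ minimizes $u(G)$ for all $G$ in the chain. Apply this to the chain $\{j\}\subseteq F\cup j$.
\end{proof}

From now on we work in the bounded derived category $D^b(X)$, with derived tensor products. For a sequence $\bS=(S_1,\dots,S_t)$ of nonempty subsets, set $|\bS|=t$ and $\cL_\bS=\cL_{S_1}\otimes\dots\otimes\cL_{S_t}$. A class of objects is \emph{closed under extensions} if it contains $0$ and contains the middle term of each exact triangle whose outer terms it contains.

\begin{definition}
For $\cE\in D^b(X)$ and $m\ge0$, let $\sU_m(\cE)$ be the smallest class that is closed under extensions and contains
\[
\cE\otimes\cL_\bS^{-1}[\,|\bS|\,]
\]
for all sequences $\bS$ in $\cB$ with $|\bS|\ge m$. Write $\sU_m=\sU_m(\cO_X)$.
\end{definition}

The following properties can be checked on generators; for the first, append a singleton to $\bS$.
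\begin{equation}\label{eq:formal}
\sU_m(\cE)[1]\subseteq\sU_{m+1}(\cE),\qquad\sU_m\otimes\sU_{m'}\subseteq\sU_{m+m'},\qquad
\cE'\in\sU_0(\cE)\ \Rightarrow\ \sU_1(\cE')\subseteq\sU_1(\cE).
\end{equation}
A cohomological functor that vanishes on the generators of $\sU_m$ vanishes on all of $\sU_m$.

\begin{theorem}\label{thm:resolution}
If $P$ is a deformation of $\Pi_\cB$, then $\cK_P[1]\in\sU_1$ and $\cL_P\in\sU_0$.
\end{theorem}

The proof splits the lattice points of $P$ between $P^+$ and $P^0$. The difficulty is that the face $P^0$ need not be a deformation of $\Pi_\cB$. It does agree with one near the divisor on which we use it, and the next statement keeps track of this.

\begin{proposition}\label{prop:induction}
Let $P\subseteq\widetilde P$ be generalized permutohedra, with $\widetilde P$ a deformation of $\Pi_\cB$. Let $\cE\in D^b(X)$, and let $\mathcal T$ be a family of subsets with $[n]\in\mathcal T$. Suppose that
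\begin{enumerate}[label=(\alph*)]
\item\label{ha} $y_P(F)=y_{\widetilde P}(F)$ for all $F\in\mathcal T$;
\item\label{hb} if $F\in\mathcal T$ and $u_i$ is not constant on $P$, then $F\setminus i\in\mathcal T$;
\item\label{hc} the support of $\cE$ is disjoint from every $D_F$ with $F\notin\mathcal T$.
\end{enumerate}
Then $\cE\otimes\cK_P[1]\in\sU_1(\cE)$.
\end{proposition}

\begin{proof}
We induct on the number of lattice points of $P$. If $P$ is a point, then $\cK_P=0$. Otherwise choose $j$ such that $u_j$ is not constant on $P$, and let $c$ be its minimum on $P$. Put $y=y_P$ and $\widetilde y=y_{\widetilde P}$. Define $P^+$, $P^0$, and $\widetilde P^+$ as in Lemma~\ref{lem:slice}, all with this value of $c$.

Since $\partial_jy\ge c$, Lemma~\ref{lem:slice}\ref{s1} gives $\cL_{P^+}=\cL_P(-Z)$, where
\[
Z=\sum_{G\ni j,\ \partial_jy(G)=c}D_G.
\]
We claim that
\begin{equation}\label{eq:disjoint}
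Z\cap D_F=\emptyset\quad\text{if }j\notin F\text{ and }\partial_jy(F)>c.
\end{equation}
Indeed, if a component $D_G$ of $Z$ meets $D_F$, then $F\subset G$ because $j\in G\setminus F$. This forces $\partial_jy(F)\le\partial_jy(G)=c$. By \eqref{eq:disjoint} and Lemma~\ref{lem:slice}\ref{s2}, the inclusion $\cL_{P^0}\subseteq\cL_P$ is an equality near $Z$.

The lattice points of $P$ are the disjoint union of those of $P^+$ and $P^0$. So the evaluation maps give a termwise surjection from
\[
0\to H^0(\cL_{P^+})\otimes\cO_X\to H^0(\cL_P)\otimes\cO_X\to H^0(\cL_{P^0})\otimes\cO_X\to0
\]
onto $0\to\cL_{P^+}\to\cL_P\to\cL_{P^0}|_Z\to0$. Let $\mathcal N$ be the kernel of the third surjection. That surjection factors through $H^0(\cL_{P^0})\otimes\cO_Z$, so we obtain exact sequences
\begin{equation}\label{eq:two}
0\to\cK_{P^+}\to\cK_P\to\mathcal N\to0,\qquad
0\to H^0(\cL_{P^0})\otimes\cO_X(-Z)\to\mathcal N\to\cK_{P^0}|_Z\to0.
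\end{equation}
It suffices to show that the three objects $\cE\otimes\cK_{P^+}[1]$, $\cE(-Z)[1]$, and $\cE\otimes\cO_Z\otimes\cK_{P^0}[1]$ lie in $\sU_1(\cE)$. Note that \ref{ha} and \ref{hb} give
\begin{equation}\label{eq:agree}
\partial_jy(F)=\partial_j\widetilde y(F)\quad\text{whenever }j\in F\in\mathcal T.
\end{equation}

\emph{The first object.} By Lemma~\ref{lem:slice}\ref{s1} and \eqref{eq:agree}, the pair $P^+\subseteq\widetilde P^+$ satisfies the hypotheses with the same $\cE$ and $\mathcal T$. The induction hypothesis applies.

\emph{The second object.} Let $g(F)=1$ if $j\in F$ and $\partial_j\widetilde y(F)>c$, and let $g(F)=0$ otherwise. Then $g$ is nondecreasing, and $g([n])=1$ by \eqref{eq:agree}. By \eqref{eq:component}, the minimal sets on which $g=1$ belong to $\cB$. They all contain $j$, so their unions belong to $\cB$ as well. Lemma~\ref{lem:taylor} and \eqref{eq:formal} give $\cE\otimes\cO(-g)[1]\in\sU_1(\cE)$.

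By \eqref{eq:agree}, the functions $y_{P^+}-y$ and $\delta_{\{j\}}-g$ agree on $\mathcal T$. Their line bundles are $\cO_X(-Z)$ and, up to isomorphism, $\cO(-g)$. Both include into the line bundle of the pointwise minimum of the two functions, and the inclusions are isomorphisms away from the $D_F$ with $F\notin\mathcal T$. By \ref{hc}, we conclude that $\cE(-Z)\simeq\cE\otimes\cO(-g)$.

\emph{The third object.} Put $\cE'=\cE\otimes\cO_Z$ and
\[
\mathcal T'=\{F\in\mathcal T: j\in F\text{ or }\partial_jy(F)=c\}.
\]
We check the hypotheses for $P^0\subseteq\widetilde P$, $\cE'$, and $\mathcal T'$. Condition \ref{ha} follows from Lemma~\ref{lem:slice}\ref{s2}. Condition \ref{hb} holds because $u_j$ is constant on $P^0$, while $\partial_jy$ is nondecreasing with minimum $c$. Condition \ref{hc} follows from \eqref{eq:disjoint}. By induction, $\cE'\otimes\cK_{P^0}[1]\in\sU_1(\cE')$. The triangle $\cE\to\cE'\to\cE(-Z)[1]$ and the previous step show that $\cE'\in\sU_0(\cE)$. We conclude by \eqref{eq:formal}.
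\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
Apply Proposition~\ref{prop:induction} with $\widetilde P=P$, $\cE=\cO_X$, and $\mathcal T=2^{[n]}$. The second assertion follows from the triangle $H^0(\cL_P)\otimes\cO_X\to\cL_P\to\cK_P[1]$.
\end{proof}

\section{Vanishing theorems}\label{sec:vanishing}

The conclusions of our theorems can be checked after a field extension, so we now assume that $\kk$ is algebraically closed. The following definition lets us treat realizable and non-realizable matroids together.

\begin{definition}
A \emph{model} of a loopless matroid $\M$ on $[n]$ is a closed subscheme $V\subseteq X$ with $\chi(V,\cL)=\chi(\M,\cL)$ for every line bundle $\cL$ on $X$.
\end{definition}

We use three known facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The variety $W_L$ is a model of the matroid of $L$ \cite{LLPP24}. For every loopless $\M$, the tropical initial degeneration $\indeg_w\M$ is a model of $\M$ \cite[Proposition 3.6]{EFL}.
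\item\label{F2} For all integers $a_S$, we have
\[
\chi\Big(\M,\bigotimes_S\cL_S^{\otimes a_S}\Big)=\sum_{\mathbf k}\prod_S\binom{a_S+k_S-1}{k_S}.
\]
The sum is over the multisets $\mathbf k=(k_S)$ of nonempty subsets satisfying the \emph{dragon Hall--Rado condition}: the union of any $l\ge1$ members has rank at least $l+1$ \cite[Corollary 7.5]{LLPP24}. The $\cL_S$ generate $\operatorname{Pic}(X)$.
\item\label{F3} Every model $V$ has $H^0(V,\cO_V)=\kk$ and $H^i(V,\cO_V)=0$ for $i>0$. Indeed, $V$ has the same Euler characteristics as $\indeg_w\M$, so it is a nonempty kindred subscheme of $(\PP^1)^{\binom n2}$ by \cite[Corollary 3.7]{EFL}, and \cite[Corollary 2.8]{EFL} applies.
\end{enumerate}

The next lemma uses the relation between $\cL_S$ and principal truncation, which is due to Backman, Eur, and Simpson \cite{BES}.

\begin{lemma}\label{lem:simplicial}
Let $V$ be a model, and let $\bS$ be any sequence of nonempty subsets. Then $H^i(V,\cL_\bS^{-1})=0$ for $i\ge\max(|\bS|,1)$.
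\end{lemma}

\begin{proof}
We induct on $t=|\bS|$. The case $t=0$ is \ref{F3}. Write $\bS=(S,\bS')$. Since $\cL_S$ is globally generated, a general section is a nonzerodivisor on $V$. Let $V'\subseteq V$ be its zero scheme, so that $\chi(V',\cL)=\chi(V,\cL)-\chi(V,\cL\otimes\cL_S^{-1})$.

By Pascal's identity, $\chi(V',-)$ is given by the sum in \ref{F2}, taken over those $\mathbf k$ that satisfy the dragon Hall--Rado condition after one copy of $S$ is added. If $\rk_\M(S)=1$, there are none, and $V'$ is empty. Otherwise they are exactly the multisets satisfying the condition for the principal truncation of $\M$ at $S$. This is the loopless matroid with rank function
\[
T\mapsto\min\big(\rk_\M(T),\ \rk_\M(T\cup S)-1\big).
\]
So $V'$ is empty or a model.

Now consider the exact sequence
\[
H^{i-1}(V,\cL_{\bS'}^{-1})\to H^{i-1}(V',\cL_{\bS'}^{-1})\to H^i(V,\cL_\bS^{-1})\to H^i(V,\cL_{\bS'}^{-1}),
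\]
with $i\ge t$. The last term vanishes by induction, and so does the second if $i\ge2$. If $i=1$, then $\bS'$ is empty, and the first map is surjective by \ref{F3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We prove the statement with any model $V$ in place of $W_L$. Write $g=g_1+\dots+g_t$, where $g_l$ is the indicator function of $\{F:g(F)\ge l\}$. The tensor product of the resolutions in Lemma~\ref{lem:taylor} is a finite left resolution of $\cO(-g)$ by direct sums of line bundles $\cL_\bS^{-1}$ with $|\bS|=t$. By Theorem~\ref{thm:resolution} for the maximal building set, $\cL_P\otimes\cO(-g)$ is therefore built by extensions from objects
\[
\cL_\bS^{-1}\otimes\cL_{\bS'}^{-1}[s]\quad\text{with }|\bS|=t\text{ and }s\ge|\bS'|.
\]
If $i\ge\max(t,1)$, then $i+s\ge\max(t+|\bS'|,1)$. By Lemma~\ref{lem:simplicial}, the functor $H^i(X,-\otimes\cO_V)$ vanishes on each of these objects.
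\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\ref{B1}]
Again we allow any model $V$ on which $A$ is $e$-thick. By Theorem~\ref{thm:resolution} and \eqref{eq:formal}, we have $\cK_{P_1}\otimes\dots\otimes\cK_{P_m}[m]\in\sU_m$. So it suffices to show that
\[
H^{i-m+s}(V,\cL_A\otimes\cL_\bS^{-1})=0
\]
for every sequence $\bS$ in $\cB$ of length $s\ge m$. Apply thickness to the first $e$ members of $\bS$, padding with singletons if $s<e$. On $V$, the line bundle becomes $\cL_Q\otimes\cL_{\bS'}^{-1}$ with $|\bS'|=\max(s-e,0)$. Our assumption on $i$ gives $i-m+s\ge\max(s-e,1)$. The vanishing follows from Theorem~\ref{thm:A} for $V$, with $g=\sum_{S\in\bS'}\delta_S$.
\end{proof}

In particular, we recover the following parts of \cite[Theorem A]{EFL}, for all models. Let $\pi\colon X\to X_\cB$ be the natural map.

\begin{corollary}\label{cor:push}
Let $V$ be a model, with scheme-theoretic image $\overline V\subseteq X_\cB$. Then $H^0(X,\cL_P)\to H^0(V,\cL_P)$ is surjective for every generalized permutohedron $P$, and $R\pi_*\cO_V\simeq\cO_{\overline V}$.
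\end{corollary}

\begin{proof}
Take the maximal building set, $m=1$, $e=0$, and $A$ a point. We get $H^1(V,\cK_P)=0$, which together with \ref{F3} gives surjectivity. Now let $P$ range over large multiples of $\Pi_\cB$, which are ample on $X_\cB$. By Serre's theorems and the Leray spectral sequence, the vanishing of $H^i(V,\cL_P)$ implies $R^i\pi_*\cO_V=0$ for $i>0$. Likewise, surjectivity on sections implies that $\cO_{X_\cB}\to\pi_*\cO_V$ is surjective.
\end{proof}

\section{Syzygies}\label{sec:syzygies}

Property $N_p$ is usually expressed through exterior powers of a kernel bundle. In positive characteristic these need not be summands of tensor powers, so we use an argument that goes back to Kempf \cite{Kem89}.

Let $H$ be a finite-dimensional vector space and $N$ a graded $\operatorname{Sym}H$-module. Let $K_{p,q}(N)$ be the homology of the Koszul complex
\[
\textstyle\bigwedge^{p+1}H\otimes N_{q-1}\xrightarrow{d}\bigwedge^pH\otimes N_q\xrightarrow{d}\bigwedge^{p-1}H\otimes N_{q+1}.
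\]
Let $N'$ be the graded module with $N'_a=\ker(H\otimes N_a\to N_{a+1})$.

\begin{lemma}\label{lem:kempf}
If $K_{0,q}(N)=0$ and $K_{p-1,q}(N')=0$, then $K_{p,q}(N)=0$.
\end{lemma}

\begin{proof}
Let $\zeta\in\bigwedge^pH\otimes N_q$ be a cycle. By the first hypothesis it lifts to $\widetilde\zeta\in\bigwedge^pH\otimes(H\otimes N_{q-1})$. Then $d\widetilde\zeta$ is a cycle in $\bigwedge^{p-1}H\otimes N'_q$. By the second hypothesis, we can alter $\widetilde\zeta$ by an element of $\bigwedge^pH\otimes N'_{q-1}$ to make it a cycle. Expanding in a basis $(h_l)$ of $H$ gives $\zeta=\sum_lh_l\zeta_l$, where each $\zeta_l\in\bigwedge^pH\otimes N_{q-1}$ is a cycle. Hence $\zeta=d(\sum_lh_l\wedge\zeta_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\ref{B2}]
Let $V$ be a model on which $A$ is $e$-thick. Put $H=H^0(V,\cL_A)$ and $\cK=\ker(H\otimes\cO_V\to\cL_A|_V)$. By Corollary~\ref{cor:push}, $\cK$ is a direct summand of $\cK_A|_V$. Define
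\[
N^{(m)}=\bigoplus_{a\ge0}H^0(V,\cK^{\otimes m}\otimes\cL_A^{\otimes a}).
\]
Then $N^{(0)}=R(V,A)$ and $(N^{(m)})'=N^{(m+1)}$. Moreover, $K_{0,q}(N^{(m)})$ embeds in
\[
H^1(V,\cK^{\otimes(m+1)}\otimes\cL_A^{\otimes(q-1)}).
\]
Since $(q-1)A$ is $(q-1)e$-thick on $V$, part \ref{B1} shows that this group vanishes for $m\le(q-1)e$. For $p\le(q-1)e$, Lemma~\ref{lem:kempf} now gives $K_{l,q}(N^{(p-l)})=0$ for $l=0,\dots,p$, by induction on $l$.
\end{proof}

For the Koszul property we work on $X_\cB$. If $P$ is a deformation of $\Pi_\cB$, then $\cL_P$ and $\cK_P$ are pulled back from $X_\cB$, and we use the same names for the bundles there. Corollary~\ref{cor:push} with $V=X$ gives $R\pi_*\cO_X\simeq\cO_{X_\cB}$. Applying $R\pi_*$, we see that Theorem~\ref{thm:resolution} also holds in $D^b(X_\cB)$.

\begin{definition}
A coherent sheaf $\cF$ on $X_\cB$ is \emph{regular} if $H^i(\cF\otimes\cL_\bS^{-1})=0$ for all $i\ge1$ and all sequences $\bS$ in $\cB$ with $|\bS|\le i$.
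\end{definition}

This is regularity in the sense of Maclagan and Smith \cite{MS04}, with respect to the $\cL_S$ for $S\in\cB$. The next result extends Mumford's lemma from products of these line bundles to all nef line bundles.

\begin{proposition}\label{prop:mumford}
Let $\cF$ be regular, and let $P$ be a deformation of $\Pi_\cB$. Then $\cF\otimes\cL_P$ is regular, the map
\[
H^0(\cF)\otimes H^0(\cL_P)\to H^0(\cF\otimes\cL_P)
\]
is surjective, and $\cF$ is globally generated.
\end{proposition}

\begin{proof}
For $i\ge\max(|\bS|,1)$, the functor $H^i(\cF\otimes\cL_\bS^{-1}\otimes-)$ vanishes on the generators of $\sU_0$, and hence on $\cL_P$. The functor $H^0(\cF\otimes-)$ vanishes on the generators of $\sU_1$. Hence $H^1(\cF\otimes\cK_P)=0$, which gives surjectivity. Finally, choose $P$ so that $\cF\otimes\cL_P$ is globally generated. Then $H^0(\cF)\otimes\cL_P\to\cF\otimes\cL_P$ is surjective, so $\cF$ is globally generated.
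\end{proof}

If $V$ is a model, then $\cO_{\overline V}$ is regular and $H^0(\cO_{\overline V})=\kk$, by Lemma~\ref{lem:simplicial}, \ref{F3}, and Corollary~\ref{cor:push}.

\begin{lemma}\label{lem:kernel}
Let $A$ be $1$-thick on a model $V$, and let $0\to\cF'\to\cF\to\cF''\to0$ be an exact sequence of coherent sheaves on $\overline V$. If $\cF$ and $\cF''$ are regular and $H^0(\cF)\to H^0(\cF'')$ is surjective, then $\cF'\otimes\cL_A$ is regular.
\end{lemma}

\begin{proof}
Let $i\ge1$. After padding with singletons, it is enough to consider sequences $\bS=(S,\bS')$ of length exactly $i$. Choose a deformation $Q$ with $\cL_A\otimes\cL_S^{-1}\simeq\cL_Q$ on $V$. Since $\pi_*\cO_V=\cO_{\overline V}$, this isomorphism holds on $\overline V$. Put $\mathcal N=\cL_Q\otimes\cL_{\bS'}^{-1}$. We must show that the third term vanishes in
\[
H^{i-1}(\cF\otimes\mathcal N)\to H^{i-1}(\cF''\otimes\mathcal N)\to H^i(\cF'\otimes\mathcal N)\to H^i(\cF\otimes\mathcal N).
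\]
By Proposition~\ref{prop:mumford}, $\cF\otimes\cL_Q$ and $\cF''\otimes\cL_Q$ are regular. So the last term vanishes, and so does the second if $i\ge2$. If $i=1$, then $\mathcal N=\cL_Q$. The first map is then surjective, because $H^0(\cF)\otimes H^0(\cL_Q)$ surjects onto $H^0(\cF'')\otimes H^0(\cL_Q)$ and hence onto $H^0(\cF''\otimes\cL_Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\ref{B3}]
Let $V$ be a model on which $A$ is $1$-thick. For a coherent sheaf $\cF$ on $\overline V$, put $\Gamma_*(\cF)=\bigoplus_{a\ge0}H^0(\cF\otimes\cL_A^{\otimes a})$. By Corollary~\ref{cor:push}, $R=R(V,A)$ equals $\Gamma_*(\cO_{\overline V})$.

Suppose that $\cF$ is regular, and let $\cF'$ be the kernel of $H^0(\cF)\otimes\cO_{\overline V}\to\cF$. By Proposition~\ref{prop:mumford}, this map is surjective, and we have an exact sequence of graded $R$-modules
\[
0\to\Gamma_*(\cF'\otimes\cL_A)(-1)\to H^0(\cF)\otimes R\to\Gamma_*(\cF)\to0.
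\]
By Lemma~\ref{lem:kernel}, $\cF'\otimes\cL_A$ is again regular. Iterating, we obtain a linear free resolution of $\Gamma_*(\cF)$ over $R$. Now take $\cF=\cL_A|_{\overline V}$. Then $\Gamma_*(\cF)(-1)$ is the irrelevant ideal of $R$, so $R$ is Koszul.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose first that $k=1$. By Lemma~\ref{lem:thick}, $A$ is $p$-thick on $X$ for the appropriate $\cB$, so Theorem~\ref{thm:B} applies. Let $\mathcal I$ be the ideal sheaf of $\pi(W_L)$ in $X_\cB$. Lemma~\ref{lem:kernel}, for the model $X$, shows that $\mathcal I\otimes\cL_A$ is regular. By Proposition~\ref{prop:mumford}, the ideal $\bigoplus_{a\ge1}H^0(\mathcal I\otimes\cL_A^{\otimes a})$ is generated in degree $1$.

In general, let $\widehat A=A_1\times\dots\times A_k\subset\RR^{[n]\times[k]}$. It has the normal fan of the nestohedron of a disjoint union of building sets, and its edges have length at least $p$. Let $\widehat L$ be the diagonal copy of $L$ in $(\kk^n)^k$. By Corollary~\ref{cor:push}, the degree $a$ part of $R(W_L,A)$ is the span of the rational functions $x^u|_L$ with $u\in aA\cap\ZZ^n$. Similarly, that of $R(W_{\widehat L},\widehat A)$ is the span of the $x^{u^{(1)}+\dots+u^{(k)}}|_L$ with $u^{(l)}\in aA_l\cap\ZZ^n$. Every lattice point of a Minkowski sum of generalized permutohedra is a sum of lattice points of the summands \cite[Theorem 18.6.3]{Wel76}. So the two rings are equal, and the case $k=1$ applies.
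\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\widehat A$ be as above, and let $\widehat\M$ be obtained from $\M$ by replacing each element with $k$ parallel copies. Write each $\cL_{A_l}$ as a product of integer powers of the $\cL_S$. Then \ref{F2} and Vandermonde's identity give $\chi(\widehat\M,\cL_{\widehat A}^{\otimes a})=\chi(\M,\cL_A^{\otimes a})$. So we may assume that $k=1$.

Let $V=\indeg_w\M$. By Lemma~\ref{lem:thick} and the proof of Theorem~\ref{thm:B}\ref{B3}, the ring $R(V,A)$ is Koszul. Its Hilbert function is $a\mapsto\chi(\M,\cL_A^{\otimes a})$, and it is Cohen--Macaulay by \cite[Proposition 3.12 and the proof of Theorem B]{EFL}. Its quotient by a linear system of parameters has Hilbert series $h^*(\M,A;z)$. This quotient is Koszul, since the Koszul property passes to quotients by regular sequences of linear forms \cite{BF85}. The coefficients of $1/h^*(\M,A;-z)$ are the ranks of the free modules in the linear resolution of its residue field.
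\end{proof}

\section{Discussion and examples}\label{sec:discussion}

\subsection{Examples}\label{sec:examples}

The first two examples show that the numerical bounds in the vanishing theorems cannot be relaxed.

\begin{example}
Let $\dim L=t\ge2$, let $P$ be a point, and let $g=t\delta_{[n]}$. Since $W_L$ is an iterated blow-up of $\PP L$ along smooth centers,
\[
H^{t-1}(W_L,\cO(-g))=H^{t-1}(\PP^{t-1},\cO(-t))\ne0.
\]
So the range $i\ge t$ in Theorem~\ref{thm:A} is sharp.
\end{example}

\begin{example}
Let $n\ge2$ and $L=\kk^n$, and take the maximal building set. Let $A$ be any generalized permutohedron, and let $e$ be the least degree of $\cL_A$ on a torus-invariant curve. The proof of Lemma~\ref{lem:thick} shows that $A$ is $e$-thick. So all higher cohomology in Theorem~\ref{thm:B}\ref{B1} vanishes for $m\le e+1$. We claim that this fails for $m=e+2$, whatever $A$ is.

Choose an invariant curve $C$ of degree $e$, in the direction $\be_a-\be_b$. The map $f\colon X\to\PP^1$ given by $\cL_{\{a,b\}}$ restricts to an isomorphism on $C$, and $\cK_{\Delta_{\{a,b\}}}\simeq f^*\cO(-1)$. Since $\cL_A$ is globally generated, restriction to $C$ gives a surjection $f_*\cL_A\to\cO_{\PP^1}(e)$. Hence $H^1(\PP^1,f_*\cL_A\otimes\cO(-e-2))\ne0$. By the Leray spectral sequence,
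\[
H^1\big(X,\cK_{\Delta_{\{a,b\}}}^{\otimes(e+2)}\otimes\cL_A\big)\ne0.
\]
\end{example}

The last example shows that Corollary~\ref{cor:main} and Theorem~\ref{thm:C} do not extend to all generalized permutohedra, even smooth ones with long edges.

\begin{example}
Let $P=-\Delta_{[n]}$ and $L=\{x_1+\dots+x_n=0\}$, with $n\ge4$. Then $R(W_L,P)$ is generated by the $1/x_i$, subject to one relation of degree $n-1$. The edges of $eP$ have length $e$. If $n-1>2e$, then $R(W_L,eP)$ is a proper quotient of a Veronese ring that agrees with it in degrees at most $2$, so it is not defined by quadrics. For $n=4$, the $h^*$ polynomial of $P$ is $1+z+z^2$, and
\[
\frac1{1-z+z^2}=1+z-z^3-\cdots.
\]
\end{example}

\subsection{Other subschemes and remaining questions}

Proposition~\ref{prop:mumford} does not mention matroids. For the maximal building set, it shows that the vanishing and surjectivity statements of \cite{EFL} hold for every closed subscheme $V\subseteq X$ such that $\cO_V$ is regular and $H^0(\cO_V)=\kk$. No Cohen--Macaulay hypothesis is needed. Our method says nothing new about negative powers of $\cL_P$.

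We do not claim that the range in Theorem~\ref{thm:B}\ref{B2} is optimal. For Veronese embeddings in characteristic zero, $N_{e+1}$ is known \cite{BCR11}. We also leave open whether $R(W_L,P)$ is Koszul whenever the restriction of $\cL_P$ to $W_L$ is ample.

\end{document}
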